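\documentclass[twocolumn,aps,prb,amsmath]{revtex4-1}
\usepackage{amsfonts,amssymb,bm,hyperref}
\newcommand{\dT}[1]{\|#1\|_{\mathbb T}}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Spectral types and sharp arithmetic mobility edges in quasiperiodic Aharonov-Bohm networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui, Yu, and Cai recently located the mobility edges of a quasiperiodic Aharonov-Bohm chain from its Lyapunov exponent. That exponent does not decide whether states are extended, critical, or localized. We determine the spectral type on both sides of these edges for every irrational frequency and almost every phase, apart from one borderline value of the parameters. The theorem holds when the auxiliary site on each bond is replaced by an arbitrary finite cluster with arbitrary fluxes. The phase boundaries are confocal ellipses in the plane of the complex effective hopping. Outside the first ellipse the spectrum is purely absolutely continuous. When this ellipse collapses to a segment, the segment carries purely singular continuous spectrum of zero Lebesgue measure. Otherwise a second ellipse, fixed by the arithmetic of the frequency, separates singular continuous spectrum from Anderson localization. This transition remains sharp when the effective hopping has zeros that move with the energy. As consequences, all three spectral types can coexist at any flux, and a chain with two bridges per bond has anomalous mobility edges that move continuously with the flux.
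\end{abstract}
\maketitle

\section{I. Introduction}

Interference in an aperiodic medium can stop a quantum particle from spreading \cite{Anderson}. When it does so in only part of the spectrum, the dividing energy is a mobility edge (ME). In an infinite system the phases are defined by spectral type. Extended states correspond to absolutely continuous (ac) spectrum, critical states to singular continuous (sc) spectrum, and localized states to pure point spectrum with exponentially decaying eigenfunctions. An edge that borders critical states is called an anomalous mobility edge (AME).

Descendants of the Aubry-Andr\'e-Harper (AAH) model \cite{AA,LGC} supply most of the known formulas for MEs \cite{GPD,Mosaic,Hu} and AMEs \cite{LXLS,Zhou23,Zhou25}. These formulas usually come from duality or from a computation of the Lyapunov exponent (LE) by Avila's global theory \cite{Global}. A vanishing LE, however, is compatible with both ac and sc spectrum, and a positive LE is compatible with both sc and point spectrum.

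The spectral type itself is known in fewer cases. For Diophantine frequencies, exact MEs were proved for the mosaic and generalized AAH models \cite{WXYZZ}, and exact AMEs for two mosaic-type models \cite{WZ}; see also Ref.~\cite{Spacer}. Localization at positive LE is now known for all analytic one-frequency Schr\"odinger operators with Diophantine frequency \cite{GJ26}. The sharp dependence on the frequency is known for the AAH model \cite{AYZ,JL}, for type I Schr\"odinger operators \cite{GJ24}, and for the extended Harper model with fixed real couplings \cite{JKS,AJM,HJ,HYZ}.

Cui, Yu, and Cai \cite{CYC} introduced a quasiperiodic Aharonov-Bohm (AB) chain that lies outside these results. They computed its LE, obtained formulas for MEs and AMEs, and identified the phases with the help of finite-size numerics at the golden mean. The effective hopping of this chain is complex and depends on the energy. At zero flux it has zeros whose positions move with the energy. A theorem that holds for almost every phase at each fixed coupling cannot simply be transferred, because every energy brings its own exceptional set of phases. Which spectral types do these edges separate, and for which frequencies?

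In this paper we answer this question for the AB chain and for every network obtained by replacing its auxiliary site with a finite cluster. For Diophantine frequencies we prove the phase diagram proposed in Ref.~\cite{CYC} and show that its critical spectrum has zero measure. For exponentially Liouville frequencies the localization edge is not where the LE vanishes, and we find its exact position. The main new step is an argument showing that, for almost every phase, the moving zeros cannot create eigenvalues beyond this edge.

Section II introduces the networks and states the theorem. Section III computes the LE. Sections IV--VI treat the extended, critical, and localized regimes. Section VII gives explicit edges for AB chains and conditions under which the phases are occupied, and Sec.~VIII concludes. Two longer estimates are placed in the Appendix.

\section{II. Model and Hamiltonian}

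We bridge every bond of an AAH chain by a cluster of $d$ sites:
\begin{align}
H={}&\sum_n\big[t_na_n^\dagger a_{n+1}+\bm b_n^\dagger(u\,a_n+w\,a_{n+1})+\mathrm{h.c.}\big]\nonumber\\
&+\sum_n\big[V_na_n^\dagger a_n+\bm b_n^\dagger B\,\bm b_n\big].
\end{align}
Here $B$ is any Hermitian $d\times d$ matrix and $u,w\in\mathbb C^d$. With $\beta$ irrational, $\omega=2\pi\beta$, and $x_n=\theta+n\omega$, the modulations are
\begin{equation}
t_n=t+W\cos(x_n+\omega/2),\qquad V_n=2V\cos x_n,
\end{equation}
where $t,V,W\geqslant0$ and $v=\max(V,W)>0$. The AB chain with flux $\phi$ is the case $d=1$, $B=\Delta$, $u=t_1e^{-i\phi}$, $w=t_1>0$. The single-particle spectrum $\Sigma$ does not depend on $\theta$.

Let $\psi_n$ and $\chi_n$ be the amplitudes on the chain and on the clusters. If $E$ is not an eigenvalue of $B$, the eigenequation gives $\chi_n=(E-B)^{-1}(u\psi_n+w\psi_{n+1})$ and
\begin{equation}
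(J\psi)_n\equiv c_n\psi_{n+1}+\tilde c_{n-1}\psi_{n-1}+V_n\psi_n=\mathcal E\psi_n.
\label{eff}
\end{equation}
Here $c_n=c(x_n)$ and
\begin{align}
c(x)&=\tau+W\cos(x+\omega/2),\nonumber\\
\tau&=t+u^\dagger(E-B)^{-1}w,\\
\mathcal E&=E-u^\dagger(E-B)^{-1}u-w^\dagger(E-B)^{-1}w.\nonumber
\end{align}
The function $\tilde c$ is obtained by exchanging $u$ and $w$, so $\tilde c=\bar c$ for real $E$ and $x$. By the Schur complement formula, $E\in\Sigma$ exactly when $\mathcal E$ is in the spectrum of $J$. We assume that $\tau$ is not constant in $E$. We write $\Sigma'$ for $\Sigma$ with finitely many points removed: the eigenvalues of $B$ and, if $W=0$, the zeros of $\tau$.

The phase diagram depends on the cluster only through
\begin{equation}
R(E)=\tfrac12\big(|\tau+W|+|\tau-W|\big)\geqslant W,
\end{equation}
the semimajor axis of the ellipse through $\tau$ with foci $\pm W$. The hopping $c$ has real zeros exactly when $R=W$. We set $F(s)=\ln[(s+\sqrt{s^2-W^2})/2]$ and
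\begin{equation}
\gamma(E)=\max\{F(v)-F(R),0\}.
\label{LE}
\end{equation}

The frequency enters through the denominators $q_k$ of its continued fraction approximants,
\begin{equation}
\kappa=\limsup_{k\to\infty}\,q_k^{-1}\ln q_{k+1}\in[0,\infty].
\end{equation}
Let $\dT{x}$ be the distance from $x$ to $\mathbb Z$, and let $C$ denote positive constants that may change from line to line. A frequency is Diophantine if $\dT{n\beta}\geqslant C^{-1}|n|^{-C}$ for $n\neq0$. Such frequencies, including the golden mean, have $\kappa=0$. We call a number $x$ \emph{nonresonant} if
\begin{equation}
\dT{x+n\beta}\geqslant C^{-1}(1+|n|)^{-2}\quad\text{for all }n\in\mathbb Z.
\label{NR}
\end{equation}
Almost every $x$ is nonresonant.

\medskip
\noindent\textbf{Theorem.} \emph{For every irrational $\beta$, the LE on $\Sigma'$ is $\gamma(E)$, and the spectrum of $H$ in $\Sigma'$ has the following types.}

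\noindent\textbf{i)} \emph{On $\{R>v\}$ it is purely ac for almost every $\theta$, and for every $\theta$ if $\beta$ is Diophantine.}

\noindent\textbf{ii)} \emph{If $V\leqslant W$, the set $\Sigma'\cap\{R=W\}$ has zero Lebesgue measure. The spectrum there is purely sc whenever $\theta/\pi\notin\beta\mathbb Z+\mathbb Z$.}

\noindent\textbf{iii)} \emph{If $V>W$, it is purely sc on $\{0<\gamma<\kappa\}$ for almost every $\theta$.}

\noindent\textbf{iv)} \emph{If $V>W$ and $\theta/\pi$ is nonresonant, it is pure point on $\{\gamma>\kappa\}$, and the eigenfunctions obey}
\begin{equation}
\limsup_{|n|\to\infty}|n|^{-1}\ln|\psi_n|\leqslant-(\gamma-\kappa).
\label{decay}
\end{equation}
\emph{For Diophantine $\beta$ this also holds at $\theta=0$.}
\medskip

The boundaries left out of this list are usually negligible. For $s>W$, the condition $R(E)=s$ is the rational equation
\begin{equation}
\frac{(\mathrm{Re}\,\tau)^2}{s^2}+\frac{(\im\tau)^2}{s^2-W^2}=1.
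\label{ellipse}
\end{equation}
It has finitely many solutions, since $\tau$ has a real pole. The set $\{R=W\}$ is also finite unless $W>0$ and $\tau$ is real on the whole real axis. A fixed energy that is not an eigenvalue of $B$ has finite multiplicity by Eq.~(\ref{eff}), so by ergodicity it is almost surely not an eigenvalue \cite{CFKS}. Thus, apart from possible flat bands at the eigenvalues of $B$, the theorem gives the whole almost sure spectral decomposition, with one exception. It does not cover the window $\{R=W\}$ when $\tau$ is real, $V>W>0$, and $\kappa=\mathrm{arccosh}(V/W)$ exactly.

\section{III. Lyapunov exponent and density of states}

Equation (\ref{eff}) has the transfer matrix $D(x_n)/c_n$, where
\begin{equation}
D(x)=\begin{bmatrix}\mathcal E-2V\cos x&-\tilde c(x-\omega)\\ c(x)&0\end{bmatrix}.
\end{equation}
Let $D_k(x)=D(x+(k-1)\omega)\cdots D(x)$. Its upper left entry $P_k(x)$ is the determinant of $\mathcal E-J$ on $k$ consecutive sites. We write $\langle\cdot\rangle$ for the phase average and put $\Lambda(h)=\lim k^{-1}\langle\ln\|D_k(\cdot+ih)\|\rangle$.

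For $W>0$, write $\tau=W(\zeta+\zeta^{-1})/2$ with $|\zeta|\geqslant1$. Then $R=W(|\zeta|+|\zeta|^{-1})/2$ and
\begin{equation}
\tau+W\cos x=\tfrac12W\zeta\,(1+e^{ix}/\zeta)(1+e^{-ix}/\zeta).
\label{factor}
\end{equation}
Hence $\langle\ln|c|\rangle=F(R)$, which is also true for $W=0$. The LE is therefore $\Lambda(0)-F(R)$.

The coefficient of $e^{ix}$ in $D(x)$ is
\begin{equation}
K=\begin{bmatrix}-V&-We^{-i\omega/2}/2\\ We^{i\omega/2}/2&0\end{bmatrix},
\end{equation}
and that of $e^{-ix}$ is $\bar K$. Both have eigenvalues $-\lambda_\pm$, with $\lambda_\pm=(V\pm\sqrt{V^2-W^2})/2$, and spectral radius $e^{F(v)}$. The LE of analytic matrix cocycles is continuous at irrational frequency \cite{JM,AJS}, so $\Lambda(h)=h+F(v)+o(1)$ as $h\to+\infty$. Since $\Lambda$ is convex,
\begin{equation}
\Lambda(h)\geqslant h+F(v).
\label{asym}
\end{equation}

Take $E\in\Sigma'$ with $R>W$. By Eq.~(\ref{factor}), $c$ has no real zeros and winding number zero, so $r=\sqrt{c\tilde c}$ and $c/r$ are analytic near the real axis. Conjugating $D$ by $\mathrm{diag}(1,c/r)$ and normalizing the determinant gives the $\mathrm{SL}(2,\mathbb R)$ cocycle
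\begin{equation}
A(x)=\frac{1}{\sqrt{r(x)r(x-\omega)}}
\begin{bmatrix}\mathcal E-2V\cos x&-r(x-\omega)\\ r(x)&0\end{bmatrix}.
\nonumber
\end{equation}
For real $x$, the norms of its products $A_k$ are comparable to those of the transfer matrices. Its complexified LE is $L(h)=\Lambda(h)-F(R)\geqslant0$ for small $|h|$.

By Avila's theory \cite{Global}, $L$ is even, convex, and piecewise linear with integer slopes. If $L(0)>0$ and the slope at $0^+$ vanishes, then $A$ is uniformly hyperbolic, which is impossible in the spectrum. This leaves two cases. If the slope vanishes, then $L=0$ near $h=0$, and $A$ is called subcritical. If it does not, convexity and the asymptotics force $\Lambda$ to have slope $1$ for all $h>0$, so $\Lambda(0)=F(v)$. Together with Eq.~(\ref{asym}) and $L\geqslant0$, this gives
\begin{equation}
\Lambda(0)=\max\{F(v),F(R)\},
\label{Lambda}
\end{equation}
and shows that $A$ is subcritical when $R>v$.

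If $R=W$, replace $\tau$ by $\tau+i\eta$ in the self-adjoint operator $J$, choose points of its spectrum that tend to $\mathcal E$ as $\eta\to0$, and use continuity of the LE. This extends Eq.~(\ref{Lambda}) to all of $\Sigma'$ and proves Eq.~(\ref{LE}). The computation follows Refs.~\cite{JM,CYC}.

Unique ergodicity gives uniform upper bounds \cite{Furman}. For every $\eta>0$ and all real $x$,
\begin{align}
\|D_k(x)\|&\leqslant C_\eta e^{(\Lambda(0)+\eta)k},\nonumber\\
\prod_{j=0}^{k-1}|c(x+j\omega)|&\leqslant C_\eta e^{(F(R)+\eta)k}.
\label{upper}
\end{align}
By submultiplicativity these follow from the bounds at one large $k$. They therefore hold uniformly for frequencies close enough to $\beta$.

For $V>W$, the coefficient of $e^{ikx}$ in $P_k$ has modulus
\begin{equation}
|(K^k)_{11}|=\sum_{j=0}^k\lambda_+^{k-j}\lambda_-^j\geqslant e^{kF(V)}.
\label{lead}
\end{equation}

Let $dN$ be the density of states of $H$ per cell. It has mass $d+1$ and support $\Sigma$, and it is the phase average of the sum of the spectral measures of the sites in one cell. Define
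\begin{equation}
U(z)=\int\ln|z-E|\,dN(E)-\ln|\det(z-B)|.
\end{equation}
On $k$ chain sites and the $k+1$ adjacent clusters, the determinant of $z-H$ is $\det(z-B)^{k+1}P_k$. Thus $k^{-1}\langle\ln|P_k|\rangle\to U(z)$ for nonreal $z$. From $|P_k|\leqslant\|D_k\|$, and from Jensen's formula with Eq.~(\ref{lead}), we get
\begin{equation}
U\leqslant\Lambda(0),\qquad U\geqslant F(V)\ \text{ if }V>W.
\label{Ubounds}
\end{equation}
Both bounds pass to $E\in\Sigma'$, because $U(E+i\eta)\to U(E)$ and $\Lambda(0)$ is upper semicontinuous in the energy.

Two general facts will be used. First, the spectral measures are carried by energies that have a nonzero polynomially bounded solution (Schnol's theorem \cite{CFKS}). Second, on $\Sigma'$ it suffices to study the spectral measures $\mu_{\theta+n\omega}$ of the chain sites $n$. Indeed, on the orthogonal complement of the invariant subspace generated by these sites, $H$ acts as a direct sum of copies of $B$.

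\section{IV. Extended states ($R>v$)}

We first turn bounds on transfer matrices into bounds on spectral measures, adapting Ref.~\cite{Simon96}. Let $G(z)=\int(E-z)^{-1}d\mu_\theta(E)$. Suppose that at a real energy $E$ we have $\|A_k(x)\|\leqslant M$ for all real $x$ and $0\leqslant k\leqslant1/\eta$, with $\eta$ small. We claim that for every $\theta$
\begin{equation}
C^{-1}M^{-3}\leqslant\im G(E+i\eta)\leqslant CM^3,
\label{Green}
\end{equation}
with $C$ locally uniform in $E$.

To see this, let $\Psi=(H-E-i\eta)^{-1}a_0^\dagger|0\rangle$. Its chain part has $\psi_0=G$ and solves Eq.~(\ref{eff}) at energy $E+i\eta$, with a unit source at $n=0$. The one-step transfer matrices differ by $O(\eta)$ from those at $E$. Their products over $k$ steps, and the inverses, are thus bounded by $CMe^{CM\eta k}$. Summing over $|n|\leqslant1+1/(M\eta)$ gives
\begin{equation}
\im G=\eta\|\Psi\|^2\geqslant C^{-1}M^{-3}\sum_{|n|\leqslant1}|\psi_n|^2.\nonumber
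\end{equation}
The last sum is at least $|G|^2$. It is also at least $C^{-1}$, by the equation at $n=0$. This proves Eq.~(\ref{Green}).

The singular part of $\mu_\theta$ is carried by energies where $\im G(E+i\eta)\to\infty$. It therefore gives no weight to energies at which the products $A_k$ are bounded.

Next let $\rho(E)$ be the fibered rotation number of $A$. The integrated density of states of $J$ at $\mathcal E$ is $1-2\rho$. In a finite box, the number of negative eigenvalues of $H-E$ is that of the cluster blocks plus that of the Schur complement $J-\mathcal E$. Hence the distribution function of $dN$ satisfies
\begin{equation}
N(E)=n_B(E)+1-2\rho(E),
\label{rot}
\end{equation}
where $n_B$ counts the eigenvalues of $B$ below $E$. In particular $N$ is continuous in the present region.

We now use two theorems, both valid for every irrational frequency. A subcritical cocycle is almost reducible: analytic conjugations bring it arbitrarily close to a constant in a fixed strip \cite{ARC}. A cocycle that is close enough to a constant in a given strip, and whose $2\rho$ is nonresonant, is analytically conjugate to a cocycle of rotations \cite{HY,YZ}; see also Ref.~\cite{AFK}. Conjugations change $2\rho$ by elements of $\beta\mathbb Z+\mathbb Z$ and so preserve nonresonance. It follows that $A_k$ is bounded at every $E\in\Sigma'$ with $R>v$ and $2\rho(E)$ nonresonant.

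By Eq.~(\ref{rot}), at the remaining energies $N(E)$ lies in a Lebesgue null set. These energies thus have zero $dN$ measure, and so zero $\mu_\theta$ measure for almost every $\theta$. This proves part i) for almost every phase, along the lines of Ref.~\cite{AJM}. Appendix B removes the exceptional phases for Diophantine $\beta$.

\section{V. Critical states ($R=W\geqslant V$)}

\subsection{A. Zero measure}

The usual way to exclude ac spectrum is to cut the chain at a sequence of weak bonds. This is not available here, since the weak bonds of $J$ change with the energy. We use a current estimate in the spirit of Kotani theory \cite{Kotani} instead.

Let $z=E+i\eta$, and solve the eigenequation at $z$ with $\psi_{-1}=0$ and $\psi_0=1$. For almost every $\theta$ no $c_n$ vanishes, and $\psi_k=P_k/(c_0\cdots c_{k-1})$. Put
\begin{equation}
I_n=\eta\sum_{j=0}^n\big(|\psi_j|^2+\|\chi_{j-1}\|^2\big).\nonumber
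\end{equation}
Green's identity expresses $I_n$ as a boundary current,
\begin{align}
I_n&=\im\big[\bar\psi_n(t_n\psi_{n+1}+u^\dagger\chi_n)\big]\nonumber\\
&=\im(c_n\bar\psi_n\psi_{n+1})+|\psi_n|^2\,\im u^\dagger(z-B)^{-1}u\nonumber\\
&\leqslant|c_n\psi_n\psi_{n+1}|.
\end{align}
Therefore $I_{n+1}-I_{n-1}\geqslant2\eta|\psi_n\psi_{n+1}|\geqslant2\eta I_{n-1}/|c_n|$. Multiplying these inequalities gives
\begin{equation}
C|\psi_{k-1}\psi_k^2\psi_{k+1}|\geqslant I_{k-1}I_k\geqslant\eta^2\prod_{n=1}^{k-1}\Big(1+\frac{2\eta}{|c_n|}\Big).\nonumber
\end{equation}
Take logarithms, average over $\theta$, divide by $k$, and let $k\to\infty$. Since $\langle\ln|c|\rangle\geqslant\ln(W/2)$, we obtain
\begin{equation}
U(z)-\ln(W/2)\geqslant\tfrac14\big\langle\ln(1+2\eta/|c|)\big\rangle.
\end{equation}

Now let $E\in\Sigma'$ have $R=W\geqslant V$. Equations (\ref{Lambda}) and (\ref{Ubounds}) give $U(E)\leqslant\ln(W/2)$. By Fatou's lemma,
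\begin{equation}
\liminf_{\eta\to0^+}\frac{U(E+i\eta)-U(E)}{\eta}\geqslant\frac12\Big\langle\frac1{|c|}\Big\rangle=\infty,
\label{infinite}
\end{equation}
because $c$ has a real zero at this energy. On the other hand, $\partial_\eta U(E+i\eta)$ equals the Poisson integral $\int\eta\,[(E-E')^2+\eta^2]^{-1}dN(E')$ up to $O(\eta)$. This is bounded as $\eta\to0$ for Lebesgue almost every $E$. So Eq.~(\ref{infinite}) holds only on a null set, and the critical window carries no ac spectrum for any $\theta$.

\subsection{B. Absence of eigenvalues}

The duality argument of Refs.~\cite{AJM,Han} extends to complex $\tau$. Let $\psi\in\ell^2$ be a nonzero solution of Eq.~(\ref{eff}). Put $f(k)=\sum_n\psi_ne^{ink}$ and $g(k)=V+W\cos(k+\omega/2)$. For almost every $k$,
\begin{align}
e^{i\theta}g(k)f(k+\omega)&+e^{-i\theta}g(k-\omega)f(k-\omega)\nonumber\\
&=[\mathcal E-2\mathrm{Re}(\tau e^{-ik})]f(k).
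\label{dual}
\end{align}
Multiplying by $\bar f(k)$ and taking imaginary parts shows that $j(k)=g(k)\,\im[e^{i\theta}f(k+\omega)\bar f(k)]$ is invariant under $k\to k+\omega$. It is therefore constant. Now $j/g$ is integrable, while $1/g$ is not when $V\leqslant W$. Hence $j=0$.

Let $X(k)=(f(k),e^{-i\theta}f(k-\omega))^T$. Equation (\ref{dual}) reads $e^{i\theta}X(k+\omega)=S(k)X(k)$, with $S$ real and invertible almost everywhere. By ergodicity $X\neq0$ almost everywhere. Since $j=0$, we have $X=\xi\bar X$ for a measurable function $\xi$ of modulus one. As $S$ is real, $\xi(k+\omega)=e^{-2i\theta}\xi(k)$. Comparing Fourier coefficients gives $\theta/\pi\in\beta\mathbb Z+\mathbb Z$. This completes part ii).

\section{VI. Localized states and the arithmetic transition ($V>W$)}

Appendix A shows that, for the phases in part iv), every polynomially bounded solution with $\gamma>\kappa$ obeys Eq.~(\ref{decay}). Schnol's theorem then gives part iv). That proof uses only upper bounds on $|c_n|$, so the moving zeros do not affect it.

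For part iii), ac spectrum is excluded by the Ishii-Pastur argument \cite{CFKS}. Fix $E$ with $\gamma>0$. Since $\ln|c|$ is integrable, Oseledets' theorem shows that for almost every $\theta$ all polynomially bounded solutions decay exponentially. By Fubini's theorem, for almost every $\theta$ the energies with such solutions consist of a null set and countably many eigenvalues. It remains to exclude eigenvalues with $0<\gamma<\kappa$.

\subsection{A. Hopping without zeros}

We use a sharp form of Gordon's argument \cite{Gordon,AYZ}, arranged so that we never divide by $c_n$. Fix a sequence of approximants $p/q$ along which the upper limit defining $\kappa$ is attained. Let $\psi\in\ell^2$ be an eigenfunction with $0<\gamma<\kappa$, and put $\Phi_l=(\psi_{lq},\psi_{lq-1})^T$. After a translation, $\Phi_0\neq0$.

Let $\mathcal M$ and $\Pi$ be $D_q(\theta)$ and $c_0\cdots c_{q-1}$ computed with $\beta$ replaced by $p/q$, and let $T=\mathrm{tr}\,\mathcal M$. On $|n|\leqslant2q$ this replacement changes the phases by $O(1/q')$, where $q'$ is the next denominator. Choose $0<\delta<\kappa-\gamma$. Telescoping the products and using Eq.~(\ref{upper}) gives, for $l=0,1$,
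\begin{align}
\mathcal M\Phi_l&=\Pi\,\Phi_{l+1}+O(e^{(F(R)-\delta)q}),\nonumber\\
(\mathrm{adj}\,\mathcal M)\Phi_l&=\bar\Pi\,\Phi_{l-1}+O(e^{(F(R)-\delta)q}).\nonumber
\end{align}
The second line uses that the adjugate $\mathrm{adj}\,D(x_n)$ maps $(\psi_{n+1},\psi_n)^T$ to $\bar c_{n-1}(\psi_n,\psi_{n-1})^T$.

Add the two lines, and note that $\mathcal M+\mathrm{adj}\,\mathcal M$ is $T$ times the identity. Since $\Phi_{\pm1},\Phi_2\to0$, the case $l=0$ bounds $|T|$ by $o(|\Pi|)$ plus the error term. The case $l=1$ bounds $|\Pi|$ by $o(|T|)$ plus the error term. Thus
\begin{equation}
|T|+|\Pi|\leqslant Ce^{(F(R)-\delta)q}.
\label{small}
\end{equation}

If $W=0$, then $\Pi=\tau^q$. Otherwise Eq.~(\ref{factor}) gives
\begin{equation}
\Pi=(W/2)^q\big[\zeta^q+\zeta^{-q}-2(-1)^{p+q}\cos q\theta\big].
\label{Pi}
\end{equation}
For $R>W$ we have $|\Pi|\sim e^{qF(R)}$, which contradicts Eq.~(\ref{small}). There are no such eigenvalues for any $\theta$.

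\subsection{B. Hopping with moving zeros}

Now let $R=W>0$. We may assume that $\tau$ is real on the real axis, since otherwise only finitely many energies are concerned. Here $|\zeta|=1$, and $\Pi$ vanishes at energies that become dense in the window, whatever the phase. Discarding a null set of phases therefore gives no lower bound on $\Pi$. We instead use both terms in Eq.~(\ref{small}) to eliminate $\theta$.

The trace $T$ is a trigonometric polynomial in $\theta$ of degree $q$ and period $2\pi/q$. Its extreme coefficients come from $K^q$ and $\bar K^q$, which gives a Chambers formula \cite{Chambers},
\begin{equation}
T=T_0(E)+2T_1\cos q\theta,\qquad T_1=\pm(\lambda_+^q+\lambda_-^q).\nonumber
\end{equation}
By Eq.~(\ref{Pi}), the combination
\begin{align}
Z_q&=T/T_1+(-1)^{p+q}(2/W)^q\,\Pi\nonumber\\
&=T_0/T_1+(-1)^{p+q}(\zeta^q+\zeta^{-q})
\end{align}
does not depend on $\theta$. It is a rational function of the energy, with poles only at eigenvalues of $B$. Put $\varphi(z)=\limsup q^{-1}\ln|Z_q(z)|$. By Eq.~(\ref{small}), every eigenvalue under consideration, for every phase, lies in the fixed set
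\begin{equation}
\mathcal P=\{E\in\Sigma':\varphi(E)<0\}.
\end{equation}

We claim that $\mathcal P$ has zero logarithmic capacity. Away from the eigenvalues of $B$, the functions $q^{-1}\ln|Z_q|$ are subharmonic and locally uniformly bounded above. By the Brelot-Cartan theorem (Ref.~\cite{Ransford}, Sec.~3.4), $\varphi$ equals its upper semicontinuous regularization $\varphi^*$ outside a set of zero capacity. It is enough to show that $\varphi^*\geqslant0$.

Suppose that $\varphi^*(E)<0$. Then $Z_q\to0$ in a complex neighborhood of $E$. Inside it, choose a disk in the upper half plane on which $\tau$ avoids $[-W,W]$. There $|\zeta|>1$, so $Z_q\to0$ forces
\begin{equation}
q^{-1}\ln|T_0|\to F(V)+\ln|\zeta|.
\label{cancel}
\end{equation}
Consider now a ring of $q$ cells with frequency $p/q$, phase $\theta=\pi/2q$, and boundary twist $\pi/2$. Because $\tilde c=c$, the two terms of its determinant that wind around the ring cancel. Its characteristic polynomial is thus $\det(z-B)^qT_0(z)$. The ring differs from a box at frequency $\beta$ by a matrix of bounded rank and a matrix of norm $o(1)$. Hence $q^{-1}\ln|T_0|\to U$ for nonreal $z$.

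Comparing with Eq.~(\ref{cancel}) and differentiating, we find
\begin{equation}
\Big[\int\frac{dN(E)}{z-E}-\mathrm{tr}\,(z-B)^{-1}\Big]^2=\frac{\tau'(z)^2}{\tau(z)^2-W^2}
\end{equation}
on the disk, and hence on the whole upper half plane. As $z\to i\infty$, the left side behaves as $z^{-2}$. But $\tau-t\sim\mathrm{const}\cdot z^{-k}$ for some $k\geqslant1$, so the right side is $O(z^{-3})$, even if $t=W$. This contradiction proves the claim.

Finally, Eq.~(\ref{Ubounds}) shows that $dN$ has finite logarithmic energy on compact subsets of $\Sigma'$. Such a measure gives no weight to Borel sets of zero capacity (Ref.~\cite{Ransford}, Sec.~3.2). So $dN(\mathcal P)=0$, and $\mu_\theta(\mathcal P)=0$ for almost every $\theta$. This completes part iii).

\section{VII. Exact mobility edges in AB chains}

\subsection{A. One bridge per bond}

For the chain of Ref.~\cite{CYC}, $\tau=t+t_1^2e^{i\phi}/(E-\Delta)$. At $E=\Delta$ the eigenequation forces $|\psi_n|$ to be constant, and if $\psi=0$ it forces $|\chi_n|$ to be constant. Thus $\Delta$ belongs to $\Sigma$ but is never an eigenvalue, and there is no flat band.

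For $s>W$ and $s\neq t$, the solutions of Eq.~(\ref{ellipse}) are
\begin{equation}
E^\pm(s)=\Delta+t_1^2\,\frac{t\cos\phi\pm s\sqrt{1-\frac{t^2-W^2}{s^2-W^2}\sin^2\phi}}{s^2-t^2},
\label{edges}
\end{equation}
whenever the root is real. For $V>W$ the ac region ends at $E^\pm(V)$, which are the MEs of Ref.~\cite{CYC}. Let $\kappa_*=\mathrm{arccosh}(V/W)$, with $\kappa_*=\infty$ if $W=0$. For $\kappa<\kappa_*$ the localized region ends at $E^\pm(V_\kappa)$, where $F(V_\kappa)=F(V)-\kappa$, that is,
\begin{equation}
V_\kappa=V\cosh\kappa-\sqrt{V^2-W^2}\,\sinh\kappa.
\end{equation}
The two ellipses coincide only for $\kappa=0$. For $V\leqslant W$ and $\phi=0$, the AMEs $\Delta-t_1^2/(t\pm W)$ separate ac from sc spectrum at every irrational frequency. Table \ref{T1} collects the cases.

\begin{table*}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Regime&Absolutely continuous&Singular continuous&Localized\\
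\hline
$V\leqslant W$, $\sin\phi\neq0$&whole spectrum&none&none\\
\hline
$V\leqslant W$, $\sin\phi=0$&$|\tau|>W$&$|\tau|\leqslant W$ (zero measure)&none\\
\hline
$V>W$, $\kappa=0$&$R>V$&none&$R<V$\\
\hline
$V>W$, $0<\kappa<\kappa_*$&$R>V$&$V_\kappa<R<V$&$R<V_\kappa$\\
\hline
$V>W$, $\kappa>\kappa_*$ or $\kappa=\infty$&$R>V$&$R<V$&none\\
\hline
\end{tabular}
\caption{Spectral decomposition of the AB chain for almost every phase.}
\label{T1}
\end{table*}

An edge separates two phases only if both sides contain spectrum. We give sufficient conditions for this. The matrix elements of $H-\Delta$ show that some $E_0\in\Sigma$ has $|E_0-\Delta|\geqslant\max(2V,t+W)$.

\noindent\textbf{a) Extended states} exist for all parameters. The point $\Delta$ is not an eigenvalue, so it is not isolated in $\Sigma$, and $R\to\infty$ as $E\to\Delta$.

\noindent\textbf{b) Localized states} exist if $V>W$, $\kappa<\kappa_*$, and $V_\kappa>\max(t,W)+t_1^2/(2V)$. Indeed, the right side bounds $R(E_0)$.

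\noindent\textbf{c) Critical states} exist if $\phi=0$, $V\leqslant W$, and $W^2>t^2+t_1^2$. In that case $|\tau(E_0)|\leqslant t+t_1^2/(t+W)<W$.

\noindent\textbf{d) Any open window} of values of $E-\Delta$ meets the spectrum for a nonempty open set of $\Delta$. At fixed $E-\Delta$, changing $\Delta$ leaves $J$ unchanged and translates $\mathcal E$, so $\mathcal E$ can be placed in the spectrum of $J$. Openness follows from the norm continuity of $H$ in $\Delta$.

With $t=t_1=1$ and golden $\beta$, conditions b) and c) cover the examples $(V,W)=(1.5,0)$ and $V\leqslant W=1.5$ simulated in Ref.~\cite{CYC}. If $\kappa>0$ and b) holds, the window $V_\kappa<R<V$ is nonempty. By a) and d), ac, sc, and point spectrum then coexist for an open set of $\Delta$, at any given flux.

\subsection{B. Two bridges per bond}

In the chain above, any flux with $\sin\phi\neq0$ removes the critical window of part ii). The window survives if we put one auxiliary site on each side of every bond, with the same flux through both triangles. Then $B$ is $\Delta$ times the identity, $u=t_1(e^{-i\phi},e^{i\phi})^T$, and $w=t_1(1,1)^T$. The hopping $\tau=t+2t_1^2\cos\phi/(E-\Delta)$ is real. For $V\leqslant W$ and $\cos\phi\neq0$, the theorem gives AMEs between ac and sc spectrum at
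\begin{equation}
E=\Delta-\frac{2t_1^2\cos\phi}{t\pm W}.
\end{equation}
They move continuously with the flux, at every irrational frequency. By the arguments of c) and d), both phases are occupied for an open set of $\Delta$ when $W^2>t^2+2t_1^2|\cos\phi|$.

\section{VIII. Conclusion and discussion}

We have obtained the almost sure spectral decomposition of AAH chains bridged by arbitrary finite clusters. It is governed by the ellipse on which the effective hopping lies and by the exponent $\kappa$ of the frequency. For the AB chain, this proves the phases proposed in Ref.~\cite{CYC} when $\kappa=0$, and it yields a second pair of exact edges when $0<\kappa<\kappa_*$.

We close by placing the result among related works. The elimination of a periodic network is the method of Ref.~\cite{Hu}. The LE formula was known for real $\tau$ \cite{JM} and for the AB chain \cite{CYC}, and the latter work identified the interference-induced zeros as the source of criticality. The closest rigorous results on exact edges are Refs.~\cite{WXYZZ,WZ}. They treat particular models at Diophantine frequencies, and Ref.~\cite{WZ} also obtains critical spectrum of zero measure, there through a chain whose zeros are fixed. The threshold $\gamma=\kappa$ is the one found for the AAH model \cite{AYZ,JL}, and the resulting coexistence of three spectral types is known for type I Schr\"odinger operators \cite{GJ24}. Gordon arguments for singular hopping \cite{HYZ} impose an arithmetic condition on the distance between the phase and fixed zeros. Section VI B replaces that condition by a capacity estimate in the energy; see Ref.~\cite{Simon07} for other uses of capacity in spectral theory.

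Three questions remain open here. We have not treated the window $R=W$ at $\kappa=\kappa_*$. We have not classified the exceptional phases; in particular, at $\theta=0$ we exclude ac spectrum from the critical window but not eigenvalues. Finally, we prove that critical states are singular continuous, but we do not compute their multifractal dimensions.

\section{Appendix: Localization and the extension to all phases}
\setcounter{equation}{0}
\def\theequation{A\arabic{equation}}

\subsection{A. Decay of solutions for $\gamma>\kappa$}

We follow the interpolation method of Refs.~\cite{J99,JKS} and the separation into resonant and nonresonant sites of Refs.~\cite{AJ,JL}. We use the standard bounds $\dT{q_k\beta}<1/q_{k+1}$ and $\dT{n\beta}\geqslant1/(2q_k)$ for $0<|n|<q_k$.

\medskip
\noindent\textbf{Products of sines.} Let $q\leqslant q'$ be denominators, $s\geqslant1$ an integer, and $I$ an interval of at most $\min(sq,q')$ integers. Let $i_0\in I$ minimize $\dT{x+i\beta}$. For $0<\eta<1/4$ and all $x$,
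\begin{align}
\sum_{i\in I\setminus\{i_0\}}&\ln|2\sin\pi(x+i\beta)|\nonumber\\
&\geqslant-C_\eta-4\eta sq-s\,[1+\ln^+(q'/s)].
\label{sines}
\end{align}
Indeed, $\ln|2\sin\pi x|+\ln^+(\eta/\dT{x})$ is continuous with positive mean, so its sums along orbit segments are bounded below. The added terms sum to $\int_0^\eta n(r)\,dr/r$, where $n(r)$ counts the $i\neq i_0$ with $\dT{x+i\beta}<r$. The spacing of the points gives $n(r)\leqslant\min(4rq',\,s+4rsq)$. Integrating yields Eq.~(\ref{sines}).

\medskip
\noindent\textbf{Interpolation.} The determinant of $\mathcal E-J$ on the box $|n-j|<m$ depends on the hopping only through $|c|^2$. Since $|\tau+W\cos x|^2$ is even in $x$, also for complex $\tau$, this determinant is even in $x_j$. It is therefore a polynomial $Q(2\cos x_j)$ of degree $2m-1$. By Eq.~(\ref{lead}), its leading coefficient has modulus at least $e^{(2m-1)F(V)}$.

For a set $I$ of $2m$ integers, define $\Gamma$ by
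\begin{equation}
e^{-\Gamma}=\min_{j\in I}\prod_{i\in I\setminus\{j\}}|2\cos x_i-2\cos x_j|.\nonumber
\end{equation}
Each factor equals $|2\sin\pi(i-j)\beta|\,|2\sin(\theta+\pi(i+j)\beta)|$. Lagrange's formula for the leading coefficient gives a $j\in I$ with $|Q(2\cos x_j)|\geqslant e^{(2m-1)F(V)-\Gamma}/2m$.

Apply Cramer's rule in the box around this $j$. The coefficient of $\psi_{j-m}$ in $\psi_n$ has modulus $|c_{j-m}\cdots c_{n-1}P_{j+m-1-n}(x_{n+1})/Q|$, and similarly at the other end. By Eq.~(\ref{upper}), for $|n-j|<m$,
\begin{equation}
|\psi_n|\leqslant C_\eta e^{\Gamma+3\eta m}\max_\pm e^{-\gamma|j\pm m-n|}|\psi_{j\pm m}|.
\label{box}
\end{equation}

\medskip
\noindent\textbf{Peaks.} Let $\psi\neq0$ be polynomially bounded, and fix $0<\lambda<\gamma-\kappa$. Call $y$ a peak if $|\psi_n|\leqslant e^{\lambda|n-y|}|\psi_y|$ for all $n$. For each $n$, a site $y$ that maximizes $|\psi_y|e^{-\lambda|y-n|}$ exists and is a peak. If there are finitely many peaks, then $|\psi_n|\leqslant Ce^{-\lambda|n|}$, and Eq.~(\ref{decay}) follows.

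Translate one peak to $0$; this preserves nonresonance of $\theta/\pi$. Suppose that $y$ is another peak, with $Y=|y|$. We choose $\delta$ small, then $\eta\ll\delta^2$, and derive a contradiction for all large $Y$. Let $q\leqslant2Y<q'$ be consecutive denominators, and put $I_m=\mathbb Z\cap[-m/2,m/2)$. The constants multiplying $\eta$ below are absolute.

\medskip
\noindent\textbf{Case 1: $q'\leqslant Ye^{\eta q}$.} Take $m=Y$ and the interval $I=I_m\cup(y+I_m)$. Apply Eq.~(\ref{sines}) to both kinds of sine factors, with $s=\lceil2Y/q\rceil$. Here $sq\leqslant4Y$ and $q'/s\leqslant qe^{\eta q}$. Among the differences, the smallest factor is the omitted one, $i=j$. Among the sums, it is at least $C^{-1}Y^{-2}$ by Eq.~(\ref{NR}). Hence $\Gamma\leqslant C\eta Y$.

The site $j$ is within $Y/2$ of one of the two peaks. At that peak, Eq.~(\ref{box}) gives $1\leqslant e^{C\eta Y-(\gamma-\lambda)Y/2}$, which is false.

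\medskip
\noindent\textbf{Case 2: $q'>Ye^{\eta q}$.} All indices below are $O(Y)$. Reducing such an index $n$ modulo $q$ changes $n\beta$ by $O(e^{-\eta q})$ modulo $1$. Therefore
\begin{align}
\dT{\theta/\pi+n\beta}&\geqslant C^{-1}q^{-2},\nonumber\\
\dT{n\beta}&\geqslant1/(4q)\quad\text{if }q\nmid n,\label{minima}\\
\dT{n\beta}&\geqslant1/(2q')\quad\text{if }n\neq0.\nonumber
\end{align}
On any interval of length at most $q$, Eq.~(\ref{sines}) with both denominators equal to $q$ and $s=1$ gives the lower bound $-C\eta q$.

Let $m=\lceil\delta q\rceil$, and call a site resonant if its distance to $q\mathbb Z$ is less than $m$. For any other site $n$ with $|n|\leqslant Y+4q$, take $I=I_m\cup(n+I_m)$. No two elements of $I$ differ by a multiple of $q$, so $\Gamma\leqslant C\eta q$. The site $j$ cannot lie in $I_m$, since $0$ is a peak. Thus Eq.~(\ref{box}) gives
\begin{equation}
|\psi_n|\leqslant e^{-(\gamma-\delta)|n-n'|}|\psi_{n'}|
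\label{step}
\end{equation}
for some $n'$ with $m/2\leqslant|n-n'|\leqslant3m/2$. Such steps cannot jump over a block of resonant sites, and they can continue forever only if $\psi_n=0$. By iteration, Eq.~(\ref{step}) holds with a resonant $n'$ for every $|n|\leqslant Y+3q$. Since $\gamma-\delta>\lambda$, the peak $y$ is itself resonant: $|y-lq|<m$. Also $l\neq0$, because $Y\geqslant q/2$.

Now use Eq.~(\ref{box}) with half-width $q$ and $I=I_q\cup(lq+I_q)$. Equation (\ref{minima}) gives $\Gamma\leqslant\ln q'+C\eta q\leqslant(\kappa+C\eta)q$. One of the two peaks, say $y_0$, is within $q/2+m$ of $j$. Apply Eq.~(\ref{box}) at $y_0$, and then Eq.~(\ref{step}) at the endpoint $n=j\pm q$, with $n'$ resonant. This gives
\begin{equation}
|\psi_{y_0}|\leqslant e^{(\kappa+C\eta)q-(\gamma-\delta)\ell}|\psi_{n'}|,\nonumber
\end{equation}
where $\ell=|y_0-n|+|n-n'|$. If $n'$ and $y_0$ are near different multiples of $q$, then $\ell\geqslant q-2m$. If they are near the same multiple, then $\ell\geqslant2|y_0-n|-2m\geqslant q-4m$. Since $|\psi_{n'}|\leqslant e^{\lambda\ell}|\psi_{y_0}|$, we obtain
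\begin{equation}
(\gamma-\delta-\lambda)(q-4m)\leqslant(\kappa+C\eta)q.\nonumber
\end{equation}
This contradicts $\gamma-\lambda>\kappa$ when $\delta$ and $\eta$ are small.

\medskip
\noindent\textbf{The phase $\theta=0$.} For Diophantine $\beta$, only Case 1 occurs at large $Y$. After the translation, $\dT{\theta/\pi+n\beta}$ vanishes at one integer $n_*$ and has a polynomial lower bound at all others. Take $m=\lceil3Y/4\rceil$. Let $I$ consist of $2m$ consecutive sites that start at distance $|n_*|+1$ from $0$ and run in the direction of $y$. Then $i+j\neq n_*$ on $I$, so again $\Gamma\leqslant C\eta Y$. Every $j\in I$ is within $Y/2+O(1)$ of a peak, and the same contradiction follows.

\subsection{B. Absolute continuity for every phase}

Let $\beta$ be Diophantine. We adapt the covering strategy of Refs.~\cite{Avila08,WXYZZ}. By almost reducibility, near any $E_0\in\Sigma'$ with $R>v$, one conjugation brings $A$ as close as we wish to a constant in a fixed strip.

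The KAM scheme of Refs.~\cite{Eliasson,CCYZ,LYZZ} then gives the following, with constants uniform in $E$ near $E_0$. There are $0<\sigma<1/2$, numbers $\epsilon_j=\epsilon_0^{2^j}$, and successive $\mathrm{PSL}(2,\mathbb R)$ conjugations $Y_j(x)$, $j\geqslant1$. Before step $j$, the cocycle is within $C\epsilon_j$ of a bounded constant matrix $A^{(j)}$. Either $\|Y_j-1\|\leqslant\epsilon_j^{1/2}$, or the step is resonant. In a resonant step, $A^{(j)}$ has eigenvalues $e^{\pm2\pi i\xi}$ with $\xi$ real and $\dT{2\xi-n\beta}\leqslant\epsilon_j^\sigma$ for some $0<|n|\leqslant C^j$. The degree of $Y_j$ and its norm on the real axis are then at most $C^j$.

Suppose that $E\in\Sigma'$ has finitely many resonant steps. Then $A$ is conjugate to a constant, which is not hyperbolic. If its powers are bounded, Sec.~IV applies. Otherwise it is parabolic and $2\rho\in\beta\mathbb Z+\mathbb Z$. By Eq.~(\ref{rot}) this happens at countably many points of $\Sigma'$. None of them is an eigenvalue, since no solution decays.

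Let $\mathcal K_j$ be the set of energies at which step $j$ is resonant. By the Borel-Cantelli lemma, it remains to show that $\sum_j\mu_\theta(\mathcal K_j)<\infty$.

On $\mathcal K_j$ with $j$ large, the Diophantine condition gives $\dT{2\xi}\geqslant C^{-j}$. So $A^{(j)}$ is conjugate to a rotation by a matrix of norm at most $C^j$. The earlier conjugations have total norm at most $C^{j^2}=\epsilon_j^{-o(1)}$ and total degree at most $C^j$. This has two consequences. First, $\|A_k\|\leqslant M=\epsilon_j^{-o(1)}$ for $k\leqslant1/r$, where $r=\epsilon_j^{1/2}$. Second, by Eq.~(\ref{rot}), $\mathcal K_j$ splits into at most $C^j$ sets, on each of which $N$ varies by at most $C\epsilon_j^\sigma$.

For $E\in\mathcal K_j$ and all small $\eta\geqslant r$, Eq.~(\ref{Green}) holds for $\mu_\theta$ and for its average $\nu=\langle\mu_\theta\rangle\leqslant dN$. Put $r'=C_1M^6r$ and $I_E=[E-r',E+r']$. By the upper bound at height $r'$, the complement of $I_E$ contributes at most $CM^3r/r'$ to the Poisson integral of $\nu$ at height $r$. For large $C_1$, the lower bound at height $r$ then gives $\nu(I_E)\geqslant C^{-1}M^{-3}r$. Therefore
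\begin{equation}
\mu_\theta(I_E)\leqslant CM^3r'\leqslant CM^{12}\nu(I_E).
\end{equation}

Cover $\mathcal K_j$ by such intervals with bounded overlap. The $r'$-neighborhood of each of the $C^j$ sets has $\nu$ measure at most $C(\epsilon_j^\sigma+M^3r')$. Hence $\mu_\theta(\mathcal K_j)\leqslant\epsilon_j^{\sigma-o(1)}$, which is summable. This completes the proof of the theorem.

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{AA} S. Aubry and G. Andr\'e, Ann. Israel Phys. Soc. \textbf{3}, 133 (1980).
\bibitem{LGC} F. Liu, S. Ghosh, and Y. D. Chong, Phys. Rev. B \textbf{91}, 014108 (2015).
\bibitem{GPD} S. Ganeshan, J. H. Pixley, and S. Das Sarma, Phys. Rev. Lett. \textbf{114}, 146601 (2015).
\bibitem{Mosaic} Y. Wang \emph{et al.}, Phys. Rev. Lett. \textbf{125}, 196604 (2020).
\bibitem{Hu} H.-T. Hu \emph{et al.}, Phys. Rev. Lett. \textbf{134}, 246301 (2025).
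\bibitem{LXLS} T. Liu, X. Xia, S. Longhi, and L. Sanchez-Palencia, SciPost Phys. \textbf{12}, 027 (2022).
\bibitem{Zhou23} X.-C. Zhou, Y. Wang, T.-F. J. Poon, Q. Zhou, and X.-J. Liu, Phys. Rev. Lett. \textbf{131}, 176401 (2023).
\bibitem{Zhou25} X.-C. Zhou \emph{et al.}, arXiv:2503.24380.
\bibitem{Global} A. Avila, Acta Math. \textbf{215}, 1 (2015).
\bibitem{WXYZZ} Y. Wang, X. Xia, J. You, Z. Zheng, and Q. Zhou, Commun. Math. Phys. \textbf{401}, 2521 (2023).
\bibitem{WZ} Y. Wang and Q. Zhou, \emph{Exact new mobility edges}, arXiv:2501.17523.
\bibitem{Spacer} X. Wang, P.-J. Chang, D. Ruan, and G.-L. Long, arXiv:2611.23796.
\bibitem{GJ26} L. Ge and S. Jitomirskaya, arXiv:2612.25132.
\bibitem{AYZ} A. Avila, J. You, and Q. Zhou, Duke Math. J. \textbf{166}, 2697 (2017).
\bibitem{JL} S. Jitomirskaya and W. Liu, Ann. Math. \textbf{187}, 721 (2018).
\bibitem{GJ24} L. Ge and S. Jitomirskaya, \emph{Hidden subcriticality, symplectic structure, and universality of sharp arithmetic spectral results for type I operators}, preprint (2024).
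\bibitem{JKS} S. Jitomirskaya, D. A. Koslover, and M. S. Schulteis, Ann. Henri Poincar\'e \textbf{6}, 103 (2005).
\bibitem{AJM} A. Avila, S. Jitomirskaya, and C. A. Marx, Invent. Math. \textbf{210}, 283 (2017).
\bibitem{HJ} R. Han and S. Jitomirskaya, Adv. Math. \textbf{319}, 224 (2017).
\bibitem{HYZ} R. Han, F. Yang, and S. Zhang, J. Anal. Math. \textbf{142}, 605 (2020).
\bibitem{CYC} H.-Y. Cui, Y.-C. Yu, and X. Cai, \emph{Engineering exact mobility edges in quasiperiodic Aharonov-Bohm chains}, arXiv:2608.22264.
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \emph{Schr\"odinger Operators} (Springer, Berlin, 1987).
\bibitem{JM} S. Jitomirskaya and C. A. Marx, Commun. Math. Phys. \textbf{316}, 237 (2012).
\bibitem{AJS} A. Avila, S. Jitomirskaya, and C. Sadel, J. Eur. Math. Soc. \textbf{16}, 1915 (2014).
\bibitem{Furman} A. Furman, Ann. Inst. H. Poincar\'e Probab. Stat. \textbf{33}, 797 (1997).
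\bibitem{Simon96} B. Simon, Proc. Amer. Math. Soc. \textbf{124}, 3361 (1996).
\bibitem{ARC} A. Avila, arXiv:1006.0704 and arXiv:2307.11071.
\bibitem{HY} X. Hou and J. You, Invent. Math. \textbf{190}, 209 (2012).
\bibitem{YZ} J. You and Q. Zhou, Commun. Math. Phys. \textbf{323}, 975 (2013).
\bibitem{AFK} A. Avila, B. Fayad, and R. Krikorian, Geom. Funct. Anal. \textbf{21}, 1001 (2011).
\bibitem{Kotani} B. Simon, Commun. Math. Phys. \textbf{89}, 227 (1983).
\bibitem{Han} R. Han, arXiv:1909.03995.
\bibitem{Gordon} A. Ya. Gordon, Usp. Mat. Nauk \textbf{31}(4), 257 (1976).
\bibitem{Chambers} W. G. Chambers, Phys. Rev. \textbf{140}, A135 (1965).
\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, Cambridge, 1995).
\bibitem{Simon07} B. Simon, Inverse Probl. Imaging \textbf{1}, 713 (2007).
\bibitem{J99} S. Jitomirskaya, Ann. Math. \textbf{150}, 1159 (1999).
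\bibitem{AJ} A. Avila and S. Jitomirskaya, Ann. Math. \textbf{170}, 303 (2009).
\bibitem{Avila08} A. Avila, arXiv:0810.2965.
\bibitem{Eliasson} L. H. Eliasson, Commun. Math. Phys. \textbf{146}, 447 (1992).
\bibitem{CCYZ} A. Cai, C. Chavaudret, J. You, and Q. Zhou, Math. Z. \textbf{291}, 931 (2019).
\bibitem{LYZZ} M. Leguil, J. You, Z. Zhao, and Q. Zhou, arXiv:1712.04700.
\end{thebibliography}

\end{document}
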